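\documentclass[11pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\arabic*)}}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\pro}[2]{\langle #1, #2 \rangle}

\title[Thin polytopes by counting lattice points]{Thin polytopes by counting lattice points: Elementary proofs of two classification theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

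\begin{document}

\begin{abstract}
A lattice polytope is thin if its local $h^*$-polynomial is zero. Borger, Kretschmer and Nill characterized the thin Gorenstein polytopes and classified the thin polytopes of dimension $3$. In this paper we give elementary proofs of both theorems. The Gorenstein case is deduced from reciprocity and formal properties of toric $g$-polynomials, without any of the positivity theorems that come from intersection cohomology. In dimension $3$, the inequality $|X+Y|\ge |X|+|Y|-1$ replaces the classification of hollow polytopes, and no computer calculation is needed.
\end{abstract}

\maketitle
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\section{Introduction}

In this paper we give new proofs of the two main results of Borger, Kretschmer and Nill \cite{BKN24} on \emph{thin polytopes}, the lattice polytopes whose local $h^*$-polynomial $\ell^*_P$ is zero. This polynomial was introduced by Stanley \cite{Sta92}, and the question of which simplices are thin goes back to Gelfand, Kapranov and Zelevinsky \cite[11.4.B]{GKZ94}. The first result says that a three-dimensional lattice polytope is thin precisely when it is a lattice pyramid or a Lawrence prism (Theorem~\ref{thm:3d}). The second describes the thin Gorenstein polytopes of every dimension, and determines the degree of $\ell^*_P$ for all other Gorenstein polytopes (Theorem~\ref{thm:main}).

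The original proofs rest on substantial tools. In dimension $3$ they use the classification of hollow polytopes \cite{AWW11}, mixed volumes, a long case distinction and two computer calculations. In the Gorenstein case they use the nonnegativity of toric $g$-polynomials \cite{Sta87}, of local $h^*$-polynomials \cite{BM03,Kar08} and of relative local $h$-polynomials \cite{KS16}, a duality theorem of Kalai \cite[Theorem~4.5]{Bra06}, and the results of Nill and Schepers on joins \cite{NS13}. We are not aware of another proof of either theorem. An algebraic argument of Borisov \cite[Proposition~6.9]{BKN24} covers the statement about the degree. Knupfer and Nill \cite{KN26} have recently shown that the joins occurring in the Gorenstein case can be chosen to be free joins, but their proof starts from the theorem of \cite{BKN24}.

None of these tools is assumed here. We quote three standard facts: reciprocity for rational cones, Stanley's convolution identity for $g$-polynomials, and the description of Gorenstein polytopes by their facet normals. The list of polytopes of degree at most one \cite{BN07} serves only to rephrase Theorem~\ref{thm:3d}, as it does in \cite{BKN24}. For Theorem~\ref{thm:main} we keep one idea of the original proof, credited there to Schepers, namely to look for the face that produces the leading term of $h^*_P$. This requires bounds on degrees only, and we show that such bounds follow from palindromicity.

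The paper is organized as follows. In Section~\ref{sec:local} we write $\ell^*_P$ as a weighted count of lattice points and derive the degree bounds (Proposition~\ref{prop:key}). Section~\ref{sec:3d} treats dimension $3$. In Section~\ref{sec:join} we prove a criterion for Gorenstein joins (Lemma~\ref{lem:join}) and show that a trivially thin factor makes such a join thin (Proposition~\ref{prop:factor}). Section~\ref{sec:gorst} contains the characterization of thin Gorenstein polytopes.

\section{The local $h^*$-polynomial as a weighted count}
\label{sec:local}

\subsection{Cones and toric $g$-polynomials}

We place a polytope $P$ of dimension $d\ge0$ in the hyperplane $\hgt=1$ of $\R^{d+1}$, where the \emph{height} $\hgt$ is the last coordinate. The lattice is $M=\Z^{d+1}$. The faces $F\le P$ include $\emptyset$ and $P$. We write $C_F$ for the cone over $F$ and $C_F^\circ$ for its relative interior, so that $C_\emptyset=C_\emptyset^\circ=\{0\}$. A face $F$ is regarded as a polytope in its linear span $\lin(F)$, with the lattice $M\cap\lin(F)$. We put $\rho(F)=\dim(F)+1$ and $\rho(E,F)=\rho(F)-\rho(E)$.

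\begin{defn}[\cite{Sta87}]
The \emph{$g$-polynomial} of an Eulerian poset of rank $0$ is $1$. For an Eulerian poset $\mathcal P$ of rank $n>0$ it is the unique polynomial of degree $<n/2$ with
\[t^n g(\mathcal P;1/t)=\sum_{x\in\mathcal P}(t-1)^{n-\operatorname{rk}(x)}\,g([\hat0,x];t).\]
For faces $E\le F$ we denote by $g_{E,F}$ and $g^*_{E,F}$ the $g$-polynomials of the interval $[E,F]$ and of its dual poset. We set $g_P:=g_{\emptyset,P}$ and $\gamma_{E,F}(t):=t^{\rho(E,F)}g^*_{E,F}(1/t)$.
\end{defn}

By uniqueness, $g$ is multiplicative on products of posets. Applied to the dual of $[E,P]$, the definition gives
\begin{equation}\label{eq:gamma}
\gamma_{E,P}=\sum_{E\le F\le P}(t-1)^{\rho(E,F)}g^*_{F,P}.
\end{equation}
It also shows that for $E\ne P$ the \emph{subdegree} of $\gamma_{E,P}$, the smallest exponent occurring in it, exceeds $\rho(E,P)/2$. Stanley's convolution identity \cite[Corollary~8.3]{Sta92} states that
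\begin{equation}\label{eq:conv}
\sum_{E\le F\le P}(-1)^{\rho(E,F)}g^*_{E,F}\,g_{F,P}=0\qquad\text{for }E\ne P.
\end{equation}

\subsection{The $h^*$-polynomial and the local $h^*$-polynomial}

Let $P$ be a lattice polytope. The $h^*$-polynomial of a face is $h^*_F:=(1-t)^{\rho(F)}\sum_{v\in M\cap C_F}t^{\hgt(v)}$, and its degree is denoted by $\deg(F)$. The least height of a lattice point in $C_F^\circ$ is denoted by $\codeg(F)$. Ehrhart--Macdonald reciprocity gives $\deg(F)+\codeg(F)=\rho(F)$.

\begin{defn}
The \emph{local $h^*$-polynomial} of $P$ is
\[\ell^*_P:=\sum_{F\le P}(-1)^{\rho(F,P)}h^*_F\,g^*_{F,P},\]
and $\ell^*_\emptyset:=1$. Following \cite{BKN24}, we call $P$ \emph{thin} if $\ell^*_P=0$, \emph{trivially thin} if $\dim(P)\ge2\deg(P)$, and \emph{$g$-thin} if $\deg(g_P)=\deg(P)$.
\end{defn}

Inverting the definition by means of \eqref{eq:conv} yields the well-known decomposition
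\begin{equation}\label{eq:decomp}
h^*_P=\sum_{F\le P}\ell^*_F\,g_{F,P}.
\end{equation}

\subsection{Weights and reciprocity}

We shall count two kinds of point sets $\Lambda$, each with a partner $\Lambda'$.
\begin{enumerate}[label=(\alph*)]
\item $P$ is a lattice polytope, $\Lambda=y+M$ for some $y\in\Q^{d+1}$ of integer height, and $\Lambda'=-\Lambda$.
\item $P$ is any polytope, $\Delta$ is a triangulation of $P$ without new vertices, and $\Lambda=\Lambda'$ consists of all nonnegative integer combinations of vertices that belong to a common simplex of $\Delta$.
\end{enumerate}

\begin{defn}
The \emph{weight} of a point $v\in C_E^\circ$ of integer height, where $E\le P$, is
\[\omega_P(v):=(-1)^{\rho(E,P)}\,t^{\hgt(v)}\,(1-t)^{\rho(E)}\,\gamma_{E,P}(t).\]
For $\Lambda$ as above we put $\ell_{P,\Lambda}:=\sum_{v\in\Lambda\cap C_P}\omega_P(v)\in\Z[[t]]$.
\end{defn}

In case (b) this is Stanley's local $h$-polynomial of $\Delta$. The symmetry in the next lemma is familiar in that case \cite[Corollary~7.7]{Sta92} and for $\Lambda=M$ \cite[Remark~5.4]{BM03}.

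\begin{lem}\label{lem:sym}
In both cases $\ell_{P,\Lambda}$ is a polynomial, and $t^{d+1}\ell_{P,\Lambda}(1/t)=\ell_{P,\Lambda'}(t)$. For a lattice polytope $P$ we have $\ell_{P,M}=\ell^*_P$.
\end{lem}

\begin{proof}
Let $S_{F,\Lambda}$ and $S^\circ_{F,\Lambda}$ be the sums of $t^{\hgt(v)}$ over $\Lambda\cap C_F$ and over $\Lambda\cap C_F^\circ$. Triangulating $F$ shows as usual that $(1-t)^{\rho(F)}S_{F,\Lambda}$ is a polynomial. Since $S_{F,\Lambda}=\sum_{E\le F}S^\circ_{E,\Lambda}$, equation \eqref{eq:gamma} gives
\begin{equation}\label{eq:two}
\begin{split}
\ell_{P,\Lambda}&=\sum_{E\le P}(-1)^{\rho(E,P)}(1-t)^{\rho(E)}S^\circ_{E,\Lambda}\,\gamma_{E,P}\\
&=\sum_{F\le P}(-1)^{\rho(F,P)}(1-t)^{\rho(F)}S_{F,\Lambda}\,g^*_{F,P}.
\end{split}
\end{equation}
The second line is a polynomial, and for $\Lambda=M$ it is $\ell^*_P$. The symmetry follows by comparing the two lines term by term, once we know that
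\begin{equation}\label{eq:rec}
S_{F,\Lambda}(1/t)=(-1)^{\rho(F)}S^\circ_{F,\Lambda'}(t).
\end{equation}

In case (a) we use Stanley's reciprocity theorem \cite[Theorem~4.3]{BR15}: the sums $R(z)$ and $R^\circ(z)$ of the monomials $z^v$ over the lattice points of a pointed rational cone $K$ and of its relative interior are rational functions with $R(z^{-1})=(-1)^{\dim(K)}R^\circ(z)$. Take $K=C_F$ and the lattice $M+\Z y$. A common denominator is $\prod_x(1-z^x)$, where $x$ runs over the vertices of $F$. These lie in $M$, so the identity holds coset by coset, with $\Lambda$ on the left matching $-\Lambda$ on the right. Substituting $z^v\mapsto t^{\hgt(v)}$ gives \eqref{eq:rec}.

In case (b) put $q=t/(1-t)$. Then $S_{F,\Lambda}=\sum_{\sigma}q^{\rho(\sigma)}$, where $\sigma$ runs over the simplices of $\Delta$ in $F$, including $\emptyset$. Replacing $t$ by $1/t$ turns $q$ into $-(1+q)$, so
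\[S_{F,\Lambda}(1/t)=\sum_\tau q^{\rho(\tau)}\sum_{\sigma\supseteq\tau}(-1)^{\rho(\sigma)},\]
with $\tau$ and $\sigma$ simplices in $F$. The link of $\tau$ in $F$ is a sphere if $\tau$ is interior to $F$, and a ball otherwise. Accordingly the inner sum is $(-1)^{\rho(F)}$ or $0$, which proves \eqref{eq:rec}.
\end{proof}

\subsection{Degree bounds}

For $E\le P$, let $\kappa(E,P)$ be the least number $k$ for which there are vertices $x_1,\dots,x_k$ of $P$ such that no facet of $P$ contains $E\cup\{x_1,\dots,x_k\}$. The number $d+1-\kappa(\emptyset,P)$ is the degree of the vertex set in the sense of Nill and Padrol \cite{NP15}, who discuss its relation to $g$-polynomials. The following bound could also be deduced from the nonnegativity of local $h$-polynomials and Kalai's theorem. The point here is that symmetry suffices.

\begin{prop}\label{prop:key}
For every face $E$ of a polytope $P$, the polynomial $\gamma_{E,P}$ is divisible by $t^{\kappa(E,P)}$.
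\end{prop}

\begin{proof}
We use induction on $d$. The case $E=P$ is trivial. If $\emptyset\ne E\ne P$, then $[E,P]$ is the face lattice of a polytope $Q$ of smaller dimension. A vertex of $Q$ corresponds to a face $E'$ covering $E$. If $x$ is a vertex of $E'$ outside $E$, then every facet containing $E$ and $x$ contains $E'$. Hence $\kappa(E,P)\le\kappa(\emptyset,Q)$, and the induction hypothesis applies.

Now let $E=\emptyset$ and $k=\kappa(\emptyset,P)$, and choose $\Lambda$ as in (b). A nonzero point $v\in\Lambda$ lies in $C_D^\circ$ for some face $D\neq\emptyset$. It is a sum of $\hgt(v)$ vertices, and any facet containing these vertices contains $D$. Thus $k\le\hgt(v)+\kappa(D,P)$, and $t^k$ divides $\omega_P(v)$ by the cases already treated. Therefore
\[\ell_{P,\Lambda}\equiv\omega_P(0)=\pm\gamma_{\emptyset,P}\pmod{t^k}.\]
If $t^k$ did not divide $\gamma_{\emptyset,P}$, then $\ell_{P,\Lambda}$ would be nonzero with the same subdegree as $\gamma_{\emptyset,P}$, which exceeds $(d+1)/2$. This contradicts Lemma~\ref{lem:sym}.
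\end{proof}

\begin{cor}\label{cor:g}
Let $F\ne P$ be a face, and let $k$ be the least number of facets of $P$ whose intersection is $F$. Then $\deg(g_{F,P})\le\rho(F,P)-k$.
\end{cor}

\begin{proof}
The dual of $[F,P]$ is the face lattice of a polytope $Q$. We have $g^*_{\emptyset,Q}=g_{F,P}$ and $\kappa(\emptyset,Q)=k$, so the claim is Proposition~\ref{prop:key} for $Q$.
\end{proof}

\begin{cor}\label{cor:ell}
In case (a), suppose that all points of $\Lambda\cup-\Lambda$ in $C_P^\circ$ have height at least $k$. Then $\ell_{P,\Lambda}$ involves only powers $t^i$ with $k\le i\le d+1-k$. In particular, $\ell^*_P$ has no terms of degree above $\deg(P)$, and trivially thin polytopes are thin.
\end{cor}

\begin{proof}
Adding $\kappa(E,P)$ suitable vertices to a point $v\in\Lambda\cap C_E^\circ$ produces a point of $\Lambda\cap C_P^\circ$. So $\hgt(v)+\kappa(E,P)\ge k$, and $t^k$ divides $\omega_P(v)$ by Proposition~\ref{prop:key}. Hence $t^k$ divides $\ell_{P,\Lambda}$, and likewise $\ell_{P,-\Lambda}$. The upper bound now follows from Lemma~\ref{lem:sym}. For the last sentence take $\Lambda=M$ and $k=\codeg(P)$, and note that $P$ is trivially thin exactly when $2\codeg(P)>d+1$.
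\end{proof}

\section{Thin polytopes in dimension $3$}
\label{sec:3d}

A \emph{lattice pyramid} is the convex hull of a facet and a vertex at lattice distance one from it. A three-dimensional \emph{Lawrence prism} is a lattice polytope isomorphic to
\[\conv(0,\ e_1,\ e_2,\ k_0e_3,\ e_1+k_1e_3,\ e_2+k_2e_3)\qquad\text{with }k_0,k_1,k_2\in\Z_{\ge1}.\]
By a theorem of Batyrev and Nill \cite{BN07}, Lawrence prisms have degree one, and every other three-dimensional lattice polytope of degree at most one is a lattice pyramid. This explains the second sentence of the following result.

\begin{thm}[{\cite[Theorem~4.3]{BKN24}}]\label{thm:3d}
A three-dimensional lattice polytope $P$ is thin if and only if it is a lattice pyramid or $\deg(P)\le1$. Equivalently, it is thin if and only if it is a lattice pyramid or a Lawrence prism.
\end{thm}

Let $A_F$ be the set of lattice points in the relative interior of a facet $F$, let $A$ be the union of these sets, and let $I$ be the set of interior lattice points of $2P$. Recall that $P$ is \emph{hollow} if it has no interior lattice point. We first read off the criterion \cite[Corollary~4.7]{BKN24} from the weights.

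\begin{lem}\label{lem:crit}
$P$ is thin if and only if it is hollow and $|I|=|A|$.
\end{lem}

\begin{proof}
A lattice point $v$ has weight $t^{\hgt(v)}(1-t)^4$ if it lies in $C_P^\circ$, and weight $-t^{\hgt(v)+1}(1-t)^3$ if it lies in $C_F^\circ$ for a facet $F$. All other weights are divisible by $t^3$, because $\gamma_{E,P}$ has subdegree at least $2$ for edges and vertices and at least $3$ for $E=\emptyset$. If $P$ has $i$ interior lattice points, we obtain
\[\ell^*_P\equiv i\,t+(|I|-4i-|A|)\,t^2\pmod{t^3}.\]
The remaining coefficients are determined by $t^4\ell^*_P(1/t)=\ell^*_P(t)$.
\end{proof}

The proof of the theorem uses the classical inequality $|X+Y|\ge|X|+|Y|-1$ for finite non-empty sets $X,Y\subset M$. It holds because, in the lexicographic order, the subsets $\min(X)+Y$ and $X+\max(Y)$ have just one element in common.

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
If $\deg(P)\le1$, then $P$ is trivially thin. A lattice pyramid with base $F$ and apex $x$ is hollow and has $A=A_F$ and $I=A_F+x$, so it is thin by Lemma~\ref{lem:crit}.

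Conversely, let $P$ be thin, so that $P$ is hollow and $|I|=|A|$. If $A=\emptyset$, then $2P$ is hollow too, and $\deg(P)\le1$. We assume $A\ne\emptyset$ and show in three steps that $P$ is a lattice pyramid.

\emph{Step 1: $P$ is a pyramid over every facet $F$ with $A_F\ne\emptyset$.}
Let $B$ be the set of lattice points of $P\setminus F$. No facet contains both a point of $A_F$ and a point of $B$, so $A_F+B\subseteq I$. Moreover, $B$ contains $A\setminus A_F$ and at least one vertex. Therefore
\[|A|=|I|\ge|A_F+B|\ge|A_F|+|B|-1\ge|A|.\]
Equality holds throughout. Hence there is exactly one vertex $x$ outside $F$, and
\begin{equation}\label{eq:eq}
B=(A\setminus A_F)\cup\{x\},\qquad I=A_F+B.
\end{equation}

\emph{Step 2: only one facet has interior lattice points.}
Suppose there are two. By Step~1, $P$ is a pyramid over the first, so the second is a triangle. As $P$ is also a pyramid over the second, it is a tetrahedron. We use coordinates with respect to its vertices $x_1,\dots,x_4$, and write $\equiv$ for congruence modulo the lattice $L$ that they generate. Let $A_i\subseteq A$ belong to the facet opposite to $x_i$. A point of $A_i$ has $i$th coordinate $0$, and its other coordinates lie in $(0,1)$. So the points $a+x_i$ with $a\in A_i$, $1\le i\le 4$, are $|A|$ distinct elements of $I$, and they exhaust $I$. In particular, every point of $I$ is congruent to a point of $A$.

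Choose $a\in A_1$ and $b\in A_2$, renumbering if necessary. For any $b'\in A\setminus A_1$, the point $a+b'$ lies in $I$ and its first coordinate is not an integer, so it is congruent to a point of $A\setminus A_1$. By iteration, $b+na$ is congruent to a point of $A$ for every $n\ge0$. Since $M/L$ is finite, $b-a\equiv c$ for some $c\in A$. By symmetry, $a-b\equiv c'$ for some $c'\in A$. Then $c+c'\in L$ has nonnegative integer coordinates with sum $2$, at least three of which are positive. This is impossible.

\emph{Step 3: the apex has lattice distance one from the base.}
Now $A=A_F$ for one facet $F$, and \eqref{eq:eq} reads $B=\{x\}$ and $I=A_F+x$. Let $x_1,x_2,x_3$ be the vertices of a unimodular lattice triangle in $F$, and put $x_4=x$. Suppose that the distance is larger than one. Then the $x_i$ are not a basis of $M$, so there is a nonzero lattice point $p=\sum\lambda_ix_i$ with $0\le\lambda_i<1$. Unimodularity of the triangle forces $\lambda_4\ne0$. Replacing each nonzero $\lambda_i$ by $1-\lambda_i$ gives another such lattice point $p'$. Neither $p$ nor $p'$ has height $1$, because $B=\{x\}$. On the other hand, $\hgt(p)+\hgt(p')$ is the number of nonzero $\lambda_i$. So all four $\lambda_i$ are positive and $\hgt(p)=2$. Thus $p\in I$, but $p\notin A_F+x$ since $\lambda_4\ne1$. This contradiction finishes the proof.
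\end{proof}

\begin{rmk}
The group $M/L$ of Step~2 and the involution $p\mapsto p'$ of Step~3 are standard tools for lattice simplices. Kurylenko \cite{Kur26} used this group to classify the thin simplices of dimension $4$. Sumset estimates were applied to other questions of Ehrhart theory by Stapledon \cite{Stap16}.
\end{rmk}

\section{Gorenstein polytopes and their joins}
\label{sec:join}

\subsection{Definitions}

By the \emph{normals} of a lattice polytope $P$ we mean the primitive inner facet normals of $C_P$ in the dual lattice $M^*$. The polytope $P$ is \emph{Gorenstein} if $h^*_P$ is palindromic. By results of Hibi and of Batyrev and Borisov (see \cite[Section~2]{NS13}), this holds if and only if there is a point $m\in M$ with $\pro um=1$ for every normal $u$. In this case $v-m\in C_P$ for all $v\in M\cap C_P^\circ$, so $\hgt(m)=\codeg(P)$. The convex hull of the normals is the \emph{dual Gorenstein polytope} $P^\times$. The normals vanishing on a face $F$ are the vertices of the \emph{dual face} $F^*\le P^\times$.

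\begin{defn}[\cite{NS13}]
Let $F$ and $G$ be non-empty faces of a lattice polytope $P$. Then $P$ is their \emph{join} if $C_P=C_F\oplus C_G$, and their \emph{Cayley join} if in addition some element of $M^*$ is $0$ on $F$ and $1$ on $G$. A Gorenstein polytope $P$ is the \emph{Gorenstein join} of the \emph{factors} $F$ and $G$ if $P$ is the Cayley join of $F$ and $G$, and $P^\times$ is the Cayley join of $F^*$ and $G^*$.
\end{defn}

The face lattice of a join is the product of the face lattices of $F$ and $G$. In particular, every normal vanishes on exactly one of $F$ and $G$, and in the Gorenstein case $P^\times$ is automatically the join of $F^*$ and $G^*$. Write $m=m_F+m_G$ with $m_F\in C_F^\circ$ and $m_G\in C_G^\circ$. Then $m_G$ is the unique vector on which the normals in $F^*$ are $1$ and those in $G^*$ are $0$. Thus \emph{a Cayley join is a Gorenstein join exactly when $m_G\in M$}. These conditions are symmetric in $F$ and $G$.

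\subsection{Recognizing Gorenstein joins}

The next lemma is a form of \cite[Theorems~3.6 and~4.12]{NS13}. As in that paper, we expand $m$ in terms of the vertices. The following short argument gives the inequality and the case of equality together.

\begin{lem}\label{lem:join}
Let $P$ be Gorenstein, and let the face $F\ne P$ be an intersection of $k$ facets. Then $\codeg(F)+k\ge\codeg(P)$. If equality holds and $F\ne\emptyset$, then $P$ is the Gorenstein join of $F$ and a face $G$ with $\codeg(G)=k$.
\end{lem}

\begin{proof}
Choose $v\in M\cap C_F^\circ$ of height $\codeg(F)$, and let $u_0$ be the sum of the normals of the $k$ facets. Then $u_0$ vanishes on $F$ and is at least $1$ on each vertex outside $F$. Write $m=e+a$, where $e\in C_F$ and $a$ is a combination of all vertices outside $F$ with positive coefficients. A normal $u$ that does not vanish on $F$ satisfies
\begin{equation}\label{eq:normal}
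\pro uv\ge1=\pro ue+\pro ua\ge\pro ue,
\end{equation}
and the other normals vanish on $v-e$. Hence $v-e\in C_P$, and we get
\[\hgt(v)\ge\hgt(e),\qquad k=\pro{u_0}m=\pro{u_0}a\ge\hgt(a).\]
The sum of these two inequalities is the first claim.

If equality holds, then $v=e$, and $u_0$ is $1$ on every vertex outside $F$. So these vertices span a face $G$, and $a\in C_G^\circ$. By \eqref{eq:normal}, each normal that does not vanish on $F$ vanishes on $a$, hence on $G$. It follows that all normals vanish on $\lin(F)\cap\lin(G)$, so this space is zero. For $F\ne\emptyset$ we conclude that $P$ is the join of $F$ and $G$. It is a Cayley join because of $u_0$, and a Gorenstein join because $m_G=a=m-v\in M$. Finally, $a$ has height $k$, while any $b\in M\cap C_G^\circ$ satisfies $v+b\in C_P^\circ$ and therefore $\hgt(b)\ge\codeg(P)-\hgt(v)=k$.
\end{proof}

\subsection{Joins with a trivially thin factor}

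The lattice of a join need not be the direct sum of the lattices of its factors. In \cite{BKN24} this is handled by duality and the monotonicity of $\ell^*_P$ under lattice refinement. We show instead that every coset contributes zero.

\begin{prop}\label{prop:factor}
If $P$ is a Gorenstein join of $F$ and $G$, and $G$ is trivially thin, then $P$ is thin.
\end{prop}

\begin{proof}
Each lattice point of $C_P$ is uniquely of the form $a+b$ with $a\in C_F$ and $b\in C_G$. Both summands have integer height, since the join is a Cayley join. The multiplicativity of $g$-polynomials gives $\omega_P(a+b)=\omega_F(a)\,\omega_G(b)$. For each $a$ that occurs, the set $\Lambda_a:=\{b\in\lin(G):a+b\in M\}$ is a coset of $M\cap\lin(G)$ as in case (a). Thus
\[\ell^*_P=\sum_a\omega_F(a)\,\ell_{G,\Lambda_a}.\]
Let $b\in C_G^\circ$ belong to $\Lambda_a$ or $-\Lambda_a$. A normal of $P$ that vanishes on $F$ takes a positive integer value on $b$ and the value $1$ on $m_G$. The other normals vanish on $G$. Hence $b-m_G\in C_P$. As $m_G$ is a lattice point in $C_G^\circ$, we obtain
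\[\hgt(b)\ge\hgt(m_G)\ge\codeg(G)>\rho(G)/2.\]
By Corollary~\ref{cor:ell}, every $\ell_{G,\Lambda_a}$ is zero.
\end{proof}

\section{The characterization in the Gorenstein case}
\label{sec:gorst}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorem~6.3]{BKN24}}]\label{thm:main}
For a Gorenstein polytope $P$, the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $P$ is thin;
\item $P$ is trivially thin, or a Gorenstein join with a trivially thin factor;
\item $P$ is $g$-thin, or a Gorenstein join of faces $F$ and $G$ such that $\deg(\ell^*_F)=\deg(F)$ and $G$ is $g$-thin.
\end{enumerate}
If $P$ is not thin, then $\ell^*_P$ has degree $\deg(P)$ and leading coefficient $1$.
\end{thm}

\begin{proof}
Every non-empty polytope $Q$ has $\deg(g_Q)\le\dim(Q)/2$, so (iii) implies (ii). By Corollary~\ref{cor:ell} and Proposition~\ref{prop:factor}, (ii) implies (i).

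Put $s=\deg(P)$. The coefficient of $t^s$ in $h^*_P$ is $1$. Suppose that the coefficient of $t^s$ in $\ell^*_P$ is not $1$, as is the case when $P$ is thin. We derive (iii). By \eqref{eq:decomp}, there is a face $F\ne P$ such that $t^s$ occurs in $\ell^*_F\,g_{F,P}$. Let $k$ be the least number of facets with intersection $F$. Corollaries~\ref{cor:g} and~\ref{cor:ell} and Lemma~\ref{lem:join} give
\[s\le\deg(\ell^*_F)+\deg(g_{F,P})\le\deg(F)+\rho(F,P)-k=d+1-\codeg(F)-k\le s.\]
So all these estimates are equalities. If $F=\emptyset$, then $\deg(g_P)=s$ and $P$ is $g$-thin. Otherwise $\deg(\ell^*_F)=\deg(F)$, and by Lemma~\ref{lem:join} the polytope $P$ is the Gorenstein join of $F$ and a face $G$ of codegree $k$. The interval $[F,P]$ is isomorphic to the face lattice of $G$, so
\[\deg(g_G)=\deg(g_{F,P})=\rho(G)-k=\deg(G).\]
This proves (iii), and with it the equivalence of the three conditions.

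If $P$ is not thin, then (iii) fails, so the coefficient of $t^s$ in $\ell^*_P$ must be $1$. By Corollary~\ref{cor:ell} there are no terms of higher degree.
\end{proof}

\begin{thebibliography}{AWW11}

\bibitem[AWW11]{AWW11}
G.~Averkov, C.~Wagner and R.~Weismantel, \emph{Maximal lattice-free polyhedra: finiteness and an explicit description in dimension three}, Math. Oper. Res. \textbf{36} (2011), 721--742.

\bibitem[BKN24]{BKN24}
C.~Borger, A.~Kretschmer and B.~Nill, \emph{Thin polytopes: lattice polytopes with vanishing local $h^*$-polynomial}, Int. Math. Res. Not. IMRN (2024); arXiv:2207.09323.

\bibitem[BM03]{BM03}
L.~Borisov and A.~Mavlyutov, \emph{String cohomology of Calabi--Yau hypersurfaces via mirror symmetry}, Adv. Math. \textbf{180} (2003), 355--390.

\bibitem[BN07]{BN07}
V.~Batyrev and B.~Nill, \emph{Multiples of lattice polytopes without interior lattice points}, Mosc. Math. J. \textbf{7} (2007), 195--207.

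\bibitem[BR15]{BR15}
M.~Beck and S.~Robins, \emph{Computing the continuous discretely}, second edition, Springer, New York, 2015.

\bibitem[Bra06]{Bra06}
T.~Braden, \emph{Remarks on the combinatorial intersection cohomology of fans}, Pure Appl. Math. Q. \textbf{2} (2006), 1149--1186.

\bibitem[GKZ94]{GKZ94}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

\bibitem[Kar08]{Kar08}
K.~Karu, \emph{Ehrhart analogue of the $h$-vector}, in: Integer points in polyhedra, Contemp. Math. \textbf{452}, Amer. Math. Soc., 2008.

\bibitem[KN26]{KN26}
J.~Knupfer and B.~Nill, \emph{Decomposing Gorenstein polytopes of large index}, arXiv:2609.18873 (2026).

\bibitem[KS16]{KS16}
E.~Katz and A.~Stapledon, \emph{Local $h$-polynomials, invariants of subdivisions, and mixed Ehrhart theory}, Adv. Math. \textbf{286} (2016), 181--239.

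\bibitem[Kur26]{Kur26}
V.~Kurylenko, \emph{Thin simplices via modular arithmetic}, Comb. Theory \textbf{6} (2026), no.~2, Paper No.~14.

\bibitem[NP15]{NP15}
B.~Nill and A.~Padrol, \emph{The degree of point configurations: Ehrhart theory, Tverberg points and almost neighborly polytopes}, European J. Combin. \textbf{50} (2015), 159--179.

\bibitem[NS13]{NS13}
B.~Nill and J.~Schepers, \emph{Gorenstein polytopes and their stringy $E$-functions}, Math. Ann. \textbf{355} (2013), 457--480.

\bibitem[Sta87]{Sta87}
R.~P.~Stanley, \emph{Generalized $h$-vectors, intersection cohomology of toric varieties, and related results}, in: Commutative algebra and combinatorics, Adv. Stud. Pure Math. \textbf{11}, 1987, 187--213.

\bibitem[Sta92]{Sta92}
R.~P.~Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. \textbf{5} (1992), 805--851.

\bibitem[Stap16]{Stap16}
A.~Stapledon, \emph{Additive number theory and inequalities in Ehrhart theory}, Int. Math. Res. Not. IMRN (2016); arXiv:0904.3035.

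\end{thebibliography}

\end{document}
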